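\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Large data estimates for dNLS on the half-line]{Large data a priori estimates for the derivative nonlinear Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for the derivative nonlinear Schr\"odinger equation on the half-line is globally well-posed in the energy space for positive times, with uniform bounds and without restriction on the mass. For negative times blow-up is known to occur. There we show, again for arbitrary mass, that the blow-up rate is never self-similar, and that along a sequence of times the blow-up profile is a sum of standing multisolitons. The boundary condition destroys the conservation of the perturbation determinant. We replace it by a monotonicity property of the measure in the trace formula.
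\end{abstract}

\maketitle

\section{Introduction}
We study the derivative nonlinear Schr\"odinger equation (\emph{dNLS}) on $\R_+=(0,\infty)$ with Dirichlet boundary condition:
\begin{equation}\label{eq:dNLS}
\left\{\begin{array}{rl}
i\partial_t q+\partial_{xx}q+i\partial_x(|q|^2q)&=0,\quad (t,x)\in\R\times\R_+,\\
q(t,0)&=0,\\
q(0)&=q_0\in H^1_0(\R_+).
\end{array}\right.
\end{equation}
The equation describes Alfv\'en waves in a plasma \cite{Mj}. It is invariant under the scaling
\begin{equation}\label{eq:Scaling}
q(t,x)\to\rho^{-1/2}q(\rho^{-2}t,\rho^{-1}x),
\end{equation}
which preserves the $L^2$-norm. We show that
\[
\sup_{t\ge0}\|\partial_xq(t)\|_2\le C(\|q_0\|_2)\,\|\partial_xq_0\|_2
\]
for data of \emph{any size}, and we describe how this estimate fails for $t<0$.

Without a boundary, the first conserved quantities are mass, momentum and energy:
\begin{gather*}
M[q]=\int|q|^2dx,\qquad P[q]=\int\Im(\bar qq_x)+\tfrac12|q|^4\,dx,\\
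E[q]=\int\big|q_x+\tfrac{3i}4|q|^2q\big|^2-\tfrac1{16}|q|^6\,dx.
\end{gather*}
They control the $H^1$-norm if $M<4\pi$ (Wu \cite{Wu15}). Beyond this they do not, because the algebraic soliton and all its rescalings have $M=4\pi$ and $P=E=0$.

Further progress came from the perturbation determinant $a(\zeta;q)$ of the Kaup--Newell spectral problem \cite{KN}. Following Killip--Vi\c{s}an--Zhang \cite{KVZ}, Klaus--Schippa \cite{KS} used its conservation to bound Besov norms on the line and the circle for small mass. Killip--Ntekoume--Vi\c{s}an \cite{KNV} reached $M<4\pi$. On the line, the mass restriction was removed by Bahouri--Perelman \cite{BP} in $H^{1/2}$ and by Harrop-Griffiths--Killip--Vi\c{s}an \cite{HKV} at lower regularity; see also \cite{BLP}. This led to global well-posedness in $L^2(\R)$ \cite{HKNV}. Recently, Bahouri--Perelman \cite{BPT} proved global well-posedness for all data in $H^1(\mathbb T)$.

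The half-line is different. Wu \cite{Wu13} showed by a virial argument that $H^2$-solutions with negative energy and $xq_0\in L^2$ blow up in finite time; for intervals see Tan \cite{Tan}. The equation in \cite{Wu13} is the one satisfied by $\bar q(-t,x)$, so for \eqref{eq:dNLS} this blow-up happens at a \emph{negative} time. Local well-posedness, and global well-posedness under smallness assumptions, were proved by Hayashi--Ozawa \cite{HO16} and Erdo\u{g}an--G\"urel--Tzirakis \cite{EGT}. Lenells \cite{Le} gave a Riemann--Hilbert representation of solutions which are assumed to exist. To our knowledge, no global result for large data was available in either time direction, and nothing was known about the blow-up profile.

The obstacle is that dNLS has no reflection symmetry, and $a(\zeta;q(t))$ is not conserved by \eqref{eq:dNLS}. Mass and energy are still conserved, while
\begin{equation}\label{eq:Flux}
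P[q(t_2)]-P[q(t_1)]=\int_{t_1}^{t_2}|\partial_xq(t,0)|^2dt .
\end{equation}
For solutions which are merely in $H^1_0$, we take \eqref{eq:Flux} as the definition of the integral. Solutions always belong to $C_tH^1_0\cap L^4_{t,\mathrm{loc}}W^{1,\infty}$, where they are unique.

\begin{theorem}\label{thm:Main}
For every $m>0$ there is $C=C(m)$ such that every solution to \eqref{eq:dNLS} on an interval $[t_1,t_2]$ with $M[q]\le m$ satisfies
\begin{equation}\label{eq:Main}
C^{-1}\|\partial_xq(t_1)\|_2\le\|\partial_xq(t_2)\|_2+\int_{t_1}^{t_2}|\partial_xq(t,0)|^2dt\le C\|\partial_xq(t_1)\|_2 .
\end{equation}
In particular, \eqref{eq:dNLS} is globally well-posed in $H^1_0(\R_+)$ for $t\ge0$. Every solution is bounded in $H^1$ for $t\ge0$ and tends to zero uniformly on bounded sets as $t\to+\infty$.
\end{theorem}

To describe negative times, we call $\phi\in H^1(\R)$ a \emph{standing multisoliton} if, for some $N\ge1$ and $r_1,\dots,r_N>0$,
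\begin{equation}\label{eq:Standing}
a(\zeta;\phi)=\prod_{l=1}^N\frac{ir_l-\zeta}{ir_l+\zeta}\qquad\text{and}\qquad M[\phi]=2\pi N .
\end{equation}
Thus all its mass is carried by eigenvalues of velocity zero. For $N=1$ these are the standing solitons, with $|\phi(x)|^2=8r\operatorname{sech}(4r(x-x_0))$. Functions on $\R_+$ are extended by zero.

\begin{theorem}\label{thm:BlowUp}
Let $q$ be a solution to \eqref{eq:dNLS} with maximal lifespan $(T_-,\infty)$, $T_-\ge-\infty$, which is unbounded in $H^1$. Then $\rho(t)=\|\partial_xq(t)\|_2\to\infty$ as $t\to T_-$, and the following holds.
\begin{enumerate}
\item There are times $s_n\to T_-$, standing multisolitons $\phi^1,\dots,\phi^L$ with $L\ge1$ and $\sum_lM[\phi^l]\le M[q]$, and points $x_n^l\to+\infty$ with $|x_n^l-x_n^{l'}|\to\infty$ for $l\ne l'$, such that
\[
\rho(s_n)^{-1/2}q\big(s_n,\cdot/\rho(s_n)\big)-\sum_{l=1}^L\phi^l(\cdot-x_n^l)\to0\quad\text{in }\dot H^1(\R)\cap L^\infty(\R).
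\]
\item If $T_->-\infty$, then $\limsup_{t\to T_-}(t-T_-)^{1/2}\rho(t)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $C(m)$ comes from compactness and is not explicit. Theorem \ref{thm:BlowUp}(1) concerns one sequence of times and the smallest length scale; it does not exclude further concentration at larger length scales. If $M[q]<4\pi$, the profile is a single standing soliton.
\end{remark}

The proof uses the trace formula of \cite{BP,HKV}, which distributes the mass over the closed upper half-plane as a positive measure $\mu[q]$. Mass at the spectral point $z$ travels with velocity $-4\Re z$. We show that, when compared with a time at which the solution is small near the boundary, the left-moving part of $\mu$ can only decrease in time and the right-moving part can only increase. Now suppose that the $\dot H^1$-norm doubles many times. A Liouville theorem shows that some doublings are slow, and a slow doubling contains a time at which the solution is small near the boundary. Since the mass is finite, at some of these times almost nothing is emitted. Only standing solitons remain then. Their momentum is large and negative, which by \eqref{eq:Flux} can happen only for negative times.

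Several ideas are borrowed. The factorization of $a$ along profiles is from \cite{BP}, and the selection of an empty range of scales is from \cite{HKV}. The use of the time part of the Lax pair along the boundary is due to Fokas \cite{Fo}; see \cite{Le} for dNLS. Controlling a boundary flux by the momentum is classical \cite{CB}. The Phragm\'en--Lindel\"of arguments are modeled on \cite{Be}. The overall scheme, rigidity of solutions that do not radiate, follows the philosophy of \cite{MR,DKM}.

\medskip
\textit{Outline of the paper.} Section \ref{section:Preliminaries} recalls the local theory and the Jost solutions. In Section \ref{section:Determinant} we study $\mu[q]$ and its limits. In Section \ref{section:Monotonicity} we prove the monotonicity, and in Section \ref{section:Growth} the two theorems.

\section{Preliminaries}\label{section:Preliminaries}
We write $\zeta=\xi+i\eta$ for points of the closed upper half-plane $\overline{\C_+}$, and $\lambda=\sqrt\zeta$ for the root in the closed first quadrant. Set $\R_-=(-\infty,0)$ and
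\[
X=\overline{\C_+}\setminus\{0\},\qquad X_\pm=\{z\in X:\pm\Re z>0\},\qquad\Omega_\pm=X_\pm\cap\C_+ .
\]
Measures on $X$ converge vaguely, that is, against $C_c(X)$. Holomorphic functions converge locally uniformly. By $Z(f)$ we denote the counting measure of the zeros of $f$, with multiplicity. All masses are at most $m$, and constants may depend on $m$. Note that $|P[q]|\lesssim\|q_x\|_2$ and $|E[q]|\lesssim\|q_x\|_2^2$.

\subsection{Local theory}
\begin{proposition}[cf.\ \cite{HO16}]\label{prop:Local}
For $R>0$ there is $\tau>0$ such that each $q_0\in H^1_0$ with $\|q_0\|_{H^1}\le R$ gives a unique solution on $[-\tau,\tau]$. It depends continuously on $q_0$ and conserves $M$ and $E$. If $q_0\in H^2$, then $q\in C([-\tau,\tau];H^2)$.
\end{proposition}
\begin{proof}
Solutions in $H^2\cap H^1_0$, with lifespan controlled by the $H^2$-norm, are constructed in \cite{HO16} in the variable $e^{i\Theta/2}q$, where $\Theta=\int_0^x|q|^2$. As in \cite{HO92}, the functions $v=e^{i\Theta}q$ and $w=v_x-\frac i2|v|^2v$ solve
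\[
iv_t+v_{xx}=iv^2\bar w,\qquad iw_t+w_{xx}=-iw^2\bar v,
\]
with Dirichlet and Neumann condition, respectively. After odd and even reflection, Strichartz estimates bound $(v,w)$, and differences of solutions, in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ for a time depending only on $R$. Both nonlinearities vanish at $x=0$, so we may differentiate the system once. This bounds $\|q\|_{H^2}$ for the same time. The statement in $H^1_0$ follows by density. Uniqueness follows from the $L^2$ energy estimate for differences, since $q_x\in L^1_tL^\infty_x$.
\end{proof}

We call a solution \emph{regular} if $q\in C_tH^2$ and $q(t)\in W^{1,1}$ for every $t$. Data in $C_c^\infty(\R_+)$ give regular solutions. Indeed,
\begin{equation}\label{eq:MassLaw}
\partial_t|q|^2+\partial_x\big(2\Im(\bar qq_x)+\tfrac32|q|^4\big)=0,
\end{equation}
and the weights $h=\min(1+x,K)$ satisfy $\|hq_x\|_2^2\lesssim\|h^2q\|_2\|q_{xx}\|_2+\|q\|_2^2$. So Gronwall's lemma bounds $\|h^2q\|_2$ and $\|hq_x\|_2$ uniformly in $K$. Hence, on compact time intervals, every solution is a limit in $C_tH^1$ of regular solutions.

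For a regular solution,
\[
\frac d{dt}\int\Im(\bar qq_x)=2\int\Im(\bar q_tq_x)=|q_x(t,0)|^2-2\int(|q|^2)_x\Im(\bar qq_x).
\]
By \eqref{eq:MassLaw} the last term equals $-\frac d{dt}\int\frac12|q|^4$. This proves \eqref{eq:Flux}.

\subsection{Jost solutions}
Let $q\in L^2(\R)$ and $\zeta\in\C_+$. The Kaup--Newell system
\begin{equation}\label{eq:KN}
\psi'=\begin{pmatrix}-i\zeta&\lambda q\\-\lambda\bar q&i\zeta\end{pmatrix}\psi
\end{equation}
has unique solutions $\psi_-=e^{-i\zeta x}(a_-,b_-)^T$ and $\psi_+=e^{i\zeta x}(b_+,a_+)^T$ with $a_\pm\to1$ and $b_\pm\to0$ as $x\to\pm\infty$. They are obtained by iterating
\begin{equation}\label{eq:Volterra}
a_-(x)=1+\lambda\int_{-\infty}^xqb_-\,dy,\qquad b_-(x)=-\lambda\int_{-\infty}^xe^{2i\zeta(x-y)}\bar qa_-\,dy,
\end{equation}
and the analogous equations on $(x,\infty)$. By Young's inequality, the $n$th term in the series for $a_-$ is at most $(M[q]|\zeta|/2\eta)^n/\sqrt{n!}$. Hence $a_\pm$ and $b_\pm$ are holomorphic in $\zeta$, and smooth as maps from $q\in L^2$ to $L^\infty_x$, with bounds depending only on $m$ and $\arg\zeta$. From
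\[
(|a_-|^2+|b_-|^2)'=-4\eta|b_-|^2-4\Im\lambda\,\Im(qb_-\bar a_-),
\]
from \eqref{eq:Volterra}, and from their analogs, we get
\begin{equation}\label{eq:JostBounds}
|a_\pm|^2+|b_\pm|^2\le\exp\Big(\frac{(\Im\lambda)^2}\eta M[q]\Big),\qquad|b_\pm(x)|\lesssim_\zeta\int e^{-2\eta|x-y|}|q(y)|\,dy .
\end{equation}

The Wronskian
\begin{equation}\label{eq:Wronskian}
a(\zeta;q)=a[q](\zeta)=a_-(x)a_+(x)-b_-(x)b_+(x)
\end{equation}
does not depend on $x$. It is the perturbation determinant (see \cite{HKV}), and its zeros in $\C_+$ are the \emph{eigenvalues}. Note that $a_-(x)=a[q1_{(-\infty,x)}]$ and $a_+(x)=a[q1_{(x,\infty)}]$. The scaling \eqref{eq:Scaling} turns $a(\zeta)$ into $a(\rho\zeta)$. If $q\in L^1$, all these functions extend continuously to $\overline{\C_+}$, and
\begin{equation}\label{eq:Unitarity}
|a_\pm|^2+\operatorname{sgn}(\zeta)|b_\pm|^2=1\qquad(\zeta\in\R).
\end{equation}
In particular, $|a|\le1$ on $\R_+$ and $|a|\ge1$ on $\R_-$.

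The next two lemmas are variants of estimates in \cite{BP,HKV}.

\begin{lemma}\label{lem:Expansion}
Uniformly for $q$ in bounded subsets of $H^1(\R)$, as $y\to\infty$,
\[
a(iy;q)=\exp\Big(-\frac i2M[q]+\frac{P[q]}{4y}+O(y^{-2})\Big).
\]
For fixed $q$, the error term is $iE[q]/(8y^2)+o(y^{-2})$.
\end{lemma}
\begin{proof}
For large $y$, the equation $\sigma=(2y-\partial)^{-1}(2yq+\frac i2\bar q\sigma^2)$ has a solution bounded in $H^1$, by contraction. Moreover, $\sigma\to q$ in $H^1$ for fixed $q$. Substitution into \eqref{eq:KN} shows that $a_+=\exp(-\frac i2\int_x^\infty\bar q\sigma)$ and $b_+=\sigma a_+/(2i\lambda)$. Since $2y(\sigma-q)=\sigma'+\frac i2\bar q\sigma^2$,
\[
-\frac i2\int\bar q\sigma=-\frac i2M[q]+\frac{P[q]}{4y}+\frac i{8y^2}\int\Big(\bar q'-\frac i2\bar q^2(\sigma+q)\Big)\Big(\sigma'+\frac i2\bar q\sigma^2\Big).
\]
The last integral is bounded, and for $\sigma=q$ it equals $E[q]$.
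\end{proof}

\begin{lemma}\label{lem:Eigenvalues}
If $\zeta\in\Omega_-$ is an eigenvalue of $q=q_1+q_2$, then
\[
|\zeta|\le\|q\|_\infty^2\qquad\text{and}\qquad1\lesssim|\zeta|^{1/2}\|q_1\|_1+\|q_2\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\psi\in H^1$ solve \eqref{eq:KN} with $\|\psi\|_2=1$. Integrating
\[
(|\psi_1|^2-|\psi_2|^2)'=4\Re\lambda\,\big(\Im\lambda\,|\psi|^2+\Re(q\psi_2\bar\psi_1)\big)
\]
gives $|\zeta|^{1/2}\le2\Im\lambda\le\int|q||\psi|^2$. By \eqref{eq:KN},
$\|\psi\|_\infty^2\le\|\psi'\|_2\le|\zeta|+(m|\zeta|)^{1/2}\|\psi\|_\infty$, so $\|\psi\|_\infty^2\lesssim|\zeta|$. Both claims follow from H\"older's inequality.
\end{proof}

\section{The perturbation determinant}\label{section:Determinant}
Let $\mathcal B=L^1(\R)\cap BV(\R)$. The following trace formula was proved for Schwartz functions in \cite{HKV}, after \cite{BP}. We need it for sharp truncations as well.

\begin{proposition}\label{prop:Trace}
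Let $q\in\mathcal B$ have eigenvalues $\zeta_j$, repeated with multiplicity. Then $a$ is bounded on $\overline{\C_+}$, and
\begin{equation}\label{eq:Product}
a(\zeta)=\prod_j\frac{1-\zeta/\zeta_j}{1-\zeta/\bar\zeta_j}\,\exp\Big(\frac i2\int\frac{\zeta\,d\nu(s)}{s-\zeta}\Big)
\end{equation}
with a positive measure $\nu$ on $\R\setminus\{0\}$. On $\R_-$ we have $d\nu=\frac{2\log|a(s)|}{\pi|s|}ds$. The measure
\[
\mu[q]=\nu+4\sum_j\arg(\zeta_j)\,\delta_{\zeta_j}
\]
on $X$ has total mass $M[q]$. If $0<\vartheta<\pi$ and all $\arg\zeta_j<\vartheta$, then the increment of $\arg a$ along the ray $e^{i\vartheta}\R_+$ is $-M[q]/2$.
\end{proposition}
\begin{proof}
With $\gamma=-\lambda b_-$ we have $a_-'=-q\gamma$ and $\gamma=\frac i2\bar qa_-+\gamma'/(2i\zeta)$. Integration by parts in \eqref{eq:Volterra} gives
\[
|\gamma(x)|\le\|q\|_{BV}\sup_{y\le x}|a_-(y)|+\int_{-\infty}^x|q|^2|\gamma| .
\]
By two applications of Gronwall's lemma, $a_-$ and $\gamma$ are bounded on $\R\times\overline{\C_+}$. So $a=1+O(|\zeta|)$ by \eqref{eq:Volterra}. With $\Theta=\int_{-\infty}^x|q|^2$, we have $(e^{i\Theta/2}a_-)'=-e^{i\Theta/2}q\gamma'/(2i\zeta)$. Another integration by parts gives $a=e^{-iM[q]/2}+O(|\zeta|^{-1})$. These bounds are uniform for the potentials $\tau q$, $0\le\tau\le1$.

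The zeros of $a$ in $\overline{\C_+}$ thus form a compact subset of $X\setminus\R_-$. In particular, $\sum\arg\zeta_j<\infty$ by the Blaschke condition, and the singular inner factor of $a$ is carried by a compact subset of $\R_+$. The canonical factorization \cite[Chapter II]{Ga} now takes the form \eqref{eq:Product}. Here $\nu$ is the sum of $-\frac{2\log|a(s)|}{\pi s}ds\ge0$ and a positive singular measure on $\R_+$.

The increment of $\arg a[\tau q]$ from $0$ to $-\infty$ is continuous in $\tau$, vanishes for $\tau=0$, and equals $-\tau^2M[q]/2$ modulo $2\pi$. So for $\tau=1$ it is $-M[q]/2$. By the argument principle, the same holds for any ray as in the statement. Computed from \eqref{eq:Product}, the increment along such a ray is $-2\sum\arg\zeta_j-\nu(\R)/2$.
\end{proof}

By \eqref{eq:JostBounds} and Proposition \ref{prop:Trace}, every sequence $u_n\in\mathcal B$ has a subsequence along which $a[u_n]$ and $\mu[u_n]$ converge. We often pass to such subsequences without comment.

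\begin{lemma}\label{lem:Limits}
Let $u_n\in\mathcal B$, $\mu[u_n]\to\mu$ and $a[u_n]\to A$.
\begin{enumerate}
\item $A\not\equiv0$, and $\mu=4\arg(z)Z(A)$ on $\C_+$. On $\R_+$, the measures $\log|A(\xi+i\eta)|\,d\xi$ converge vaguely to $-\frac\pi2\xi\,d\mu$ as $\eta\to0$.
\item If $\mu$ vanishes on $X_+\cup X_-$, then $\mu=2\pi\sum_{l=1}^N\delta_{ir_l}$ with $N\ge0$, and $A$ is a unimodular multiple of the product in \eqref{eq:Standing}. If $u_n$ is also bounded in $H^1$, then $P[u_n]\to-8\sum r_l$.
\item If $u_n\in H^1$ and $\|u_n'\|_2\to0$, then $\mu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\zeta,z\in\C_+$ let
\[
K(\zeta,z)=\frac1{4\arg z}\log\Big|\frac{\zeta-z}{\zeta-\bar z}\Big|=-\frac1{8\arg z}\log\Big(1+\frac{4\eta\Im z}{|\zeta-z|^2}\Big).
\]
This extends continuously in $z$, by $-z\eta/(2|\zeta-z|^2)$ on $\R_+$ and by $0$ on $\R_-$. It tends to zero as $z\to0$ or $z\to\infty$. Every sector $\{\arg z\ge\delta\}$ contains boundedly many eigenvalues. So for $\zeta$ outside a discrete set we can pass to the limit in \eqref{eq:Product}:
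\begin{equation}\label{eq:LimitFormula}
\log|A(\zeta)|=\int_XK(\zeta,z)\,d\mu(z)+\int_{\R_-}\frac{|s|\eta}{2|\zeta-s|^2}\,d\nu_-(s).
\end{equation}
Here $\nu_-\le\mu$ is a vague limit of the restrictions of the measures $\nu$ to $\R_-$. The right side is the logarithm of the modulus of a Blaschke product plus a Poisson integral. This gives (1) and the first part of (2). For the momentum, compare Lemma \ref{lem:Expansion} with $\log|A(iy)|=-2y^{-1}\sum r_l+O(y^{-2})$.

In (3), Lemma \ref{lem:Expansion} and scaling show that $A$ is a unimodular constant. So $\mu$ vanishes outside $\R_-$ by (1), and $\nu_-=0$ by \eqref{eq:LimitFormula}. Since $\|u_n\|_\infty\to0$, the eigenvalues in $\Omega_-$ tend to $0$ by Lemma \ref{lem:Eigenvalues}. Hence $\mu=0$.
\end{proof}

Eigenvalues which approach $\R_-$ carry mass $4\pi$ but leave no trace in $A$. They correspond to algebraic solitons. The next lemma keeps track of them.

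\begin{lemma}\label{lem:Comparison}
Let $u_n,\tilde u_n\in\mathcal B$, $\mu[u_n]\to\mu$ and $\mu[\tilde u_n]\to\tilde\mu$. Let $F_n$ be continuous on $X_-$ and holomorphic in $\Omega_-$, with $\log|F_n|\lesssim1/\eta$ on compact subsets of $X_-$, uniformly in $n$. Suppose that $F_na[u_n]-a[\tilde u_n]\to0$ in $\Omega_-$, and that
\[
|F_n|\ge1,\qquad\big|F_na[u_n]-a[\tilde u_n]\big|<\big|F_na[u_n]\big|\qquad\text{on }\R_- .
\]
Then $\mu\le\tilde\mu$ on $X_-$. If $\tilde\mu=0$, then $\log|F_n|\to0$ in $L^1_{\mathrm{loc}}(\R_-)$.
\end{lemma}
\begin{proof}
Put $f_n=F_na[u_n]$, $w_n=f_n/a[\tilde u_n]$ and $D_n=Z(f_n)-Z(a[\tilde u_n])$. We may assume that $f_n$ and $a[\tilde u_n]$ converge to a common limit, which is not identically zero. On $\R_-$ we have $|\arg w_n|<\pi/2$. We shall prove
\begin{equation}\label{eq:ComparisonGoal}
D_n\to0\ \text{ vaguely on }X_-,\qquad\log|w_n|\to0\ \text{ in }\mathcal D'(\R_-).
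\end{equation}
Since $Z(F_n)\ge0$, and $\log|F_n|\ge0$ on $\R_-$, the lemma then follows from the definition of $\mu$. In $\Omega_-$ we have $D_n\to0$ by Hurwitz's theorem. So we work in a thin rectangle $\mathcal R=I\times[0,\eta_0]$ with $I\Subset\R_-$.

\emph{Step 1.} There is an integer $d\ge1$ with
\begin{equation}\label{eq:Weighted}
\int_{\mathcal R}\eta^d\big|\log|w_n|\big|\,d\xi d\eta\to0,\qquad\int_{\mathcal R}\eta^d\,dZ(f_n)\lesssim1 .
\end{equation}
Let $v$ be $\log|f_n|$ or $\log|a[\tilde u_n]|$, and let $\mathcal A(\zeta)$ be the average of $|v|$ over the disc $B(\zeta,\eta/10)$. On $B(\zeta,\eta/2)$ we have $v\le U:=C/\eta$. Choose $z\in B(\zeta,\eta/10)$ with $|v(z)|\le\mathcal A(\zeta)$. The mean value inequality for $U-v\ge0$ on $B(z,2\eta/5)$ gives
\[
\mathcal A(\zeta')\lesssim U+\mathcal A(\zeta)\qquad\text{for }|\zeta'-\zeta|\le\eta/10 .
\]
At height $\eta_0$ the averages are bounded. After $O(\log(\eta_0/\eta)+1)$ steps we find $\mathcal A(\zeta)\lesssim\eta^{-d_0}$ for some integer $d_0\ge1$. By Jensen's formula on $B(z,2\eta/5)$, the number of zeros in $B(\zeta,\eta/10)$ obeys the same bound. Since $\log|w_n|\to0$ in $L^1_{\mathrm{loc}}(\Omega_-)$, we obtain \eqref{eq:Weighted} with $d=d_0+2$.

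\emph{Step 2.} Let $h_0,h_1$ be real test functions supported inside $I$. Let $\theta\ge0$ be a smooth cutoff, equal to $1$ near $0$ and to $0$ near $\eta_0$. Put
\[
\Phi(\xi,\eta)=\theta(\eta)\sum_{j=0}^d(-1)^j\Big(h_0^{(2j)}(\xi)\frac{\eta^{2j}}{(2j)!}+h_1^{(2j)}(\xi)\frac{\eta^{2j+1}}{(2j+1)!}\Big).
\]
Then $\Delta\Phi=O(\eta^{2d})$. Apply Green's formula on $\{\eta>\delta\}$, use the Cauchy--Riemann equations in the boundary term, and let $\delta\to0$. With \eqref{eq:Weighted} this yields
\begin{equation}\label{eq:Green}
2\pi\int\Phi\,dD_n=\int_Ih_1\log|w_n|\,d\xi-\int_Ih_0'\arg w_n\,d\xi+o(1).
\end{equation}

First take $h_1=0$ and $h_0=\chi^{2d}$ with a test function $\chi\ge0$. Since $|h_0^{(2j)}|\lesssim\chi^{2d-2j}$, Young's inequality gives $\Phi\ge\frac12\theta\chi^{2d}-C\eta^{2d}$. The function $a[\tilde u_n]$ has at most $m/2\pi$ zeros in $X_-$. So \eqref{eq:Weighted} and \eqref{eq:Green} show that $Z(f_n)$ is bounded on compact subsets of $X_-$.

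Along a subsequence, $D_n$ therefore converges to a locally finite integer combination $D$ of point masses on $\R_-$, and $\arg w_n$ converges weak-$*$ to a function $\alpha$ with $|\alpha|\le\pi/2$. By \eqref{eq:Green} with $h_1=0$, we have $\alpha'=2\pi D$. The jumps of $\alpha$ are at most $\pi$, so $D=0$. Finally, \eqref{eq:Green} with $h_0=0$ gives the second claim in \eqref{eq:ComparisonGoal}.
\end{proof}

\begin{proposition}\label{prop:Profiles}
Let $u_n\in\mathcal B$ be bounded in $H^1(\R)$, and let $\mu[u_n]\to2\pi\sum_{l=1}^N\delta_{ir_l}$. Then every nonzero weak limit $\phi$ of translates of $u_n$ is a standing multisoliton with $M[\phi]\le2\pi N$.
\end{proposition}
\begin{proof}
We may assume $u_n\rightharpoonup\phi$. Choose $R_n\to\infty$ so slowly that $u_n1_{[-2R_n,2R_n]}\to\phi$ in $L^2$. Put $v_n=u_n1_{(-R_n,\infty)}$ and $w_n=u_n1_{(-R_n,R_n)}$.

By \eqref{eq:JostBounds}, the functions $b_\pm(-R_n)$ belonging to $u_n$ tend to zero. So \eqref{eq:Wronskian} gives
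\[
a[u_n]-a[u_n-v_n]\,a[v_n]\to0 .
\]
Hence $\lim\mu[v_n]\le\lim\mu[u_n]$ outside $\R_-$, by Lemma \ref{lem:Limits}(1). The same holds on $\R_-$ by Lemma \ref{lem:Comparison} with $F_n=a[u_n-v_n]$, whose hypotheses follow from \eqref{eq:JostBounds}--\eqref{eq:Unitarity}. Cutting $v_n$ at $R_n$ in the same way, we get $\lim\mu[w_n]\le\lim\mu[u_n]$. Thus $\mu[w_n]\to2\pi\sum_{l\in\Lambda}\delta_{ir_l}$ for some $\Lambda\subset\{1,\dots,N\}$. Since $w_n\to\phi$ in $L^2$, the function $a[\phi]$ is a unimodular multiple of the corresponding product.

The $w_n$ are bounded in $L^\infty$ and converge in $L^2$. By Lemma \ref{lem:Eigenvalues}, their eigenvalues with $\arg z\ge3\pi/4$ lie in a fixed compact subset of $X_-$. The limit measure vanishes on $X_-$, so for large $n$ there are no such eigenvalues. By Proposition \ref{prop:Trace}, the increment of $\arg a[w_n]$ along $e^{3\pi i/4}\R_+$ is $-M[w_n]/2$. On this whole ray, $a[w_n]\to a[\phi]$ uniformly, and $a[\phi]$ is bounded away from zero, with increment $-\pi|\Lambda|$. Therefore $M[\phi]=2\pi|\Lambda|$. The unimodular factor is $1$ because $a(0;w_n)=1$.
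\end{proof}

\begin{corollary}\label{cor:NonVanishing}
If $u_n\in\mathcal B$, $\|u_n'\|_2=1$ and $E[u_n]\to0$, then $\mu[u_n]\not\to0$.
\end{corollary}
\begin{proof}
Otherwise Proposition \ref{prop:Profiles} with $N=0$ gives $\|u_n\|_\infty\to0$, and then $E[u_n]\to1$.
\end{proof}

\section{Monotonicity of the spectral measure}\label{section:Monotonicity}
For $u\in H^1_0(\R_+)$ we have $a[u]=a_+(0)$, and we put $b[u]=b_+(0)$. We call a sequence $u_n$ \emph{quiet} if $b[u_n]\to0$ in $\C_+$. By Montel's theorem it suffices to check this on an open subset. The name is explained by the following lemma.

\begin{lemma}\label{lem:Quiet}
A quiet sequence which is bounded in $H^1_0$ tends to zero uniformly on bounded sets.
\end{lemma}
\begin{proof}
Let $\phi$ be a weak limit and $x>0$. Let $\Psi_n$ and $\Psi$ be the propagators of \eqref{eq:KN} from $0$ to $x$ for $u_n$ and $\phi$. Then $\Psi_n\to\Psi$, and
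\[a_+(x;u_n)=e^{-i\zeta x}\big(\Psi_{n,21}\,b[u_n]+\Psi_{n,22}\,a[u_n]\big).
\]
By \eqref{eq:JostBounds} and Lemma \ref{lem:Expansion}, $e^{-i\zeta x}\Psi_{22}$ is therefore bounded as $\zeta\to i\infty$ along the imaginary axis.

The function $f=e^{i\zeta x}\Psi_{11}=a[\phi1_{(0,x)}]$ is entire of exponential type in $\zeta$, and $\overline{f(\bar\zeta)}=e^{-i\zeta x}\Psi_{22}$. So $f$ is bounded on $-i\R_+$. It is bounded on $\overline{\C_+}$ by Proposition \ref{prop:Trace}. By the Phragm\'en--Lindel\"of principle $f$ is constant. Proposition \ref{prop:Trace} now gives $M[\phi1_{(0,x)}]=0$.
\end{proof}

Let $q$ be a regular solution, and set $g(t)=q_x(t,0)$ and $k=2\zeta^2$. Note that $\pm\Im k>0$ in $\Omega_\pm$. By \cite{KN}, dNLS is the compatibility condition of \eqref{eq:KN} and $\psi_t=\Upsilon\psi$, where
\[
\Upsilon=\begin{pmatrix}-ik+i\zeta|q|^2&2\lambda^3q-\lambda|q|^2q+i\lambda q_x\\-2\lambda^3\bar q+\lambda|q|^2\bar q+i\lambda\bar q_x&ik-i\zeta|q|^2\end{pmatrix}.
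\]
Since $q\in C^1_tL^2\cap C_tH^2$, the function $(\partial_t-\Upsilon)(e^{ikt}\psi_+)$ solves \eqref{eq:KN} and is $o(e^{-\eta x})$ as $x\to\infty$. So it vanishes. Let $T(t,s)$ be the propagator along the boundary:
\begin{equation}\label{eq:Boundary}
\partial_tT(t,s)=\begin{pmatrix}-ik&i\lambda g\\i\lambda\bar g&ik\end{pmatrix}T(t,s),\qquad T(s,s)=\mathrm{Id}.
\end{equation}
With $a(t)=a[q(t)]$ and $b(t)=b[q(t)]$, we have shown that
\begin{equation}\label{eq:Evolution}
e^{ik(t-s)}\begin{pmatrix}b(t)\\a(t)\end{pmatrix}=T(t,s)\begin{pmatrix}b(s)\\a(s)\end{pmatrix}.
\end{equation}
This extends to real $\zeta$ by continuity. The matrix $T$ is entire in $\lambda$ with $\det T=1$. Its diagonal entries are even in $\lambda$, the others are odd, and $\overline{T_{12}(\bar\lambda)}=-T_{21}(\lambda)$.

From $b_t=-2ikb+i\lambda ga$ and \eqref{eq:JostBounds} we obtain
\begin{equation}\label{eq:Damping}
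\mp\partial_t|b|^2\le-c|b|^2+C|g|^2\qquad\text{in }\Omega_\pm,
\end{equation}
with $c,C>0$ uniform on compact sets. Next, define
\[
F(t,s)=e^{ik(t-s)}T_{11}(t,s),\qquad G(t,s)=e^{ik(t-s)}T_{21}(t,s).
\]
Inverting \eqref{eq:Evolution} gives the substitute for conservation of $a$:
\begin{equation}\label{eq:Balance}
a(s)=F(t,s)\,a(t)-G(t,s)\,b(t).
\end{equation}
By \eqref{eq:Boundary} we have $|F|^2-|G|^2=1$ on $\R_-$, and in general
\[
\partial_t(|F|^2+|G|^2)=-4\Im k\,|G|^2-4\Im\lambda\,\Re(gG\bar F).
\]
Suppose that $\pm(t-s)\ge0$, and that $g=g_1+g_2$ between $s$ and $t$. Gronwall's lemma then yields
\begin{equation}\label{eq:FGBound}
|F|^2+|G|^2\le\exp\Big(2\Im\lambda\,\|g_1\|_1+\frac{(\Im\lambda)^2}{|\Im k|}\|g_2\|_2^2\Big)\qquad\text{in }\Omega_\pm .
\end{equation}
The exponent is $O(\eta)$ on compact subsets of $X_+$, and $O(1/\eta)$ on compact subsets of $X_-$. It does not involve the length of the time interval.

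\begin{proposition}\label{prop:Monotonicity}
Let $q_n$ be regular solutions and $\pm(t_n-s_n)\ge0$. Suppose that $g_n$ is bounded in $L^1+L^2$ between $s_n$ and $t_n$, and that $q_n(t_n)$ is quiet. Let $\mu[q_n(s_n)]\to\mu^s$ and $\mu[q_n(t_n)]\to\mu^t$.
\begin{enumerate}
\item We have $\mu^t\le\mu^s$ on $X_\pm$.
\item If $\mu^s=\mu^t=0$, then $|F_n(t_n,s_n)|\to1$ and $G_n(t_n,s_n)\to0$ in $\Omega_\pm$.
\end{enumerate}
\end{proposition}
\begin{proof}
Along a subsequence, $F_n\to F$ and $G_n\to G$ in $\Omega_\pm$, and the determinants at the two times converge to $A^s$ and $A^t$. By \eqref{eq:Balance}, $A^s=FA^t$. In case (2), Lemma \ref{lem:Limits} gives $|F|=1$.

Consider the upper sign. The zeros of $A^t$ in $\Omega_+$ are zeros of $A^s$ of at least the same order. By \eqref{eq:FGBound}, $\log|A^s|-\log|A^t|\le C\eta$ locally near $\R_+$. So (1) follows from Lemma \ref{lem:Limits}(1). In case (2), \eqref{eq:FGBound} gives $\log(1+|G|^2)\lesssim\eta$. Thus $G$ tends to zero on $\R_+$, and $G\equiv0$ by reflection.

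For the lower sign, we have $|G_n|<|F_n|$, $|F_n|\ge1$ and $|b|<|a|$ on $\R_-$. So (1) follows from \eqref{eq:Balance}, \eqref{eq:FGBound} and Lemma \ref{lem:Comparison}.

It remains to prove (2) for the lower sign. The function $v_n=\log(|F_n|^2+|G_n|^2)$ is subharmonic. On an interval $I\Subset\R_-$ we have $0\le v_n\le4\log|F_n|$, which tends to zero in $L^1(I)$ by Lemma \ref{lem:Comparison}. So the Poisson integral $h_n$ of $v_n1_I$ tends to zero in $\C_+$.

Let $B$ be the disc with diameter $I$. The function $(v_n-h_n)^+$, extended by zero to $\eta\le0$, is subharmonic in $B$ and at most $C/|\eta|$. Every nonnegative subharmonic function $w$ satisfies $\sup_{B/2}w\lesssim_B(\int_Bw^{1/2})^2$; see \cite[Theorem 4.1]{HL}. Hence $(v_n-h_n)^+$ is uniformly bounded on $B/2$. By the maximum principle in the upper half of $B/2$, it is $O(\eta)$ on $B/4$. In the limit, $\log(1+|G|^2)\lesssim\eta$ there, and again $G\equiv0$.
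\end{proof}

\section{Growth of the Sobolev norm}\label{section:Growth}
Fix $m$ and a sign $\eps\in\{+,-\}$. A \emph{trajectory} is a regular solution with $M[q]\le m$ and $\|\partial_xq(0)\|_2\le1$, restricted to a compact interval in $\{\eps t\ge0\}$ with endpoint $0$. For $j\ge1$ let $t_j$ be the time closest to $0$ with $\|\partial_xq(t_j)\|_2=2^j$. The largest $j$ for which $t_j$ exists is the \emph{height} $J$ of the trajectory. The \emph{waiting times} are
\[
W_j=4^j|t_{j+1}-t_j|\qquad(1\le j<J).
\]

Working \emph{at scale $j$} means that we apply \eqref{eq:Scaling} with $\rho=2^j$, keeping the names of the solution and of all times. This pushes $\mu$ forward under $z\mapsto2^{-j}z$. At scale $j$ we have $|E|\lesssim4^{-j}$, $|P[q(0)]|\lesssim2^{-j}$ and, by \eqref{eq:Flux},
\begin{equation}\label{eq:Budget}
\Big|\int_0^{t_{j+l}}|g|^2dt\Big|\lesssim2^l,\qquad|t_{j+l+1}-t_{j+l}|=4^{-l}W_{j+l}\qquad(l\ge0).
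\end{equation}
For a sequence of trajectories $q_n$ at scales $j_n\to\infty$, Lemma \ref{lem:Limits}(3) and \eqref{eq:JostBounds} show that
\begin{equation}\label{eq:Initial}
\mu[q_n(0)]\to0\quad\text{and}\quad q_n(0)\text{ is quiet}.
\end{equation}

\subsection{Self-similar growth is impossible}
\begin{proposition}\label{prop:NoSelfSimilar}
For every $W$ there is an integer $L(W)$ such that, for every trajectory, any $L(W)$ consecutive indices in $[1,J)$ contain one with $W_j>W$.
\end{proposition}
\begin{proof}
Suppose that $q_n$ has a run of $L_n\to\infty$ consecutive indices with $W_j\le W$. Let $t^*$ be the doubling time which ends the run. We omit the dependence of times on $n$.

\emph{Step 1: choice of a scale.} The numbers
\[
\mu[q_n(t^*)]\big(\{2^j\le|z|<2^{j+1}\}\big)+\int_{2^{-j}}^{2^{1-j}}|q_n(t^*)|^2dx
\]
have sum at most $2m$. So the run contains about $\sqrt{L_n}$ consecutive indices over which their sum is $O(L_n^{-1/2})$. Let $j_n\to\infty$ be the middle one, put $t=t_{j_n}$, and work at scale $j_n$. Then $\mu[q_n(t^*)]\to0$, and $q_n(t^*)\to0$ in $L^2_{\mathrm{loc}}(\R_+)$. By \eqref{eq:JostBounds} and the mass bound, $q_n(t^*)$ is quiet. By Lemma \ref{lem:Limits}, $a[q_n(t^*)]$ converges to a constant $a^*$ with $|a^*|=1$.

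By \eqref{eq:Budget}, $g_n$ is bounded in $L^2$ between $0$ and $t$, and
\[
|t-t^*|\le2W,\qquad\Big|\int_t^{t^*}|g_n|\,ds\Big|\lesssim\sum_{l\ge0}(4^{-l}W\,2^l)^{1/2}\lesssim\sqrt W .
\]
We may therefore assume that $t-t^*\to\tau$, where $\eps\tau\le0$, and that $T_n(t,t^*)$ converges to an entire function $S$ of $\lambda$ with
\begin{equation}\label{eq:SBound}
\|S\|\le\exp\big(|\tau\Im k|+C|\lambda|\big)\qquad(\lambda\in\C).
\end{equation}
By \eqref{eq:Evolution},
\begin{equation}\label{eq:LimitData}
b[q_n(t)]\to a^*e^{-ik\tau}S_{12},\qquad a[q_n(t)]\to a^*e^{-ik\tau}S_{22}\qquad\text{in }\C_+ .
\end{equation}

\emph{Step 2: $S_{12}\equiv0$.} The function $f=\lambda^{-1}e^{-ik\tau}S_{12}$ is entire in $\zeta$, of order at most $2$. We claim that
\begin{equation}\label{eq:EightRays}
\log|f(\zeta)|\le C|\zeta|^{1/2}\qquad\text{for }|\zeta|\ge1,\ \arg\zeta\in\tfrac\pi4\mathbb Z .
\end{equation}
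On the coordinate axes $\Im k=0$, and we use \eqref{eq:SBound}. On the two upper diagonals, \eqref{eq:LimitData} and \eqref{eq:JostBounds} even give $|f|\lesssim|\zeta|^{-1/2}$.

For the lower diagonals we use $|\lambda f(\bar\zeta)|=|e^{ik\tau}S_{21}(\lambda)|$, with $\zeta$ on an upper diagonal. In $\Omega_{-\eps}$ we have $\tau\Im k\ge0$, so \eqref{eq:SBound} suffices. In $\Omega_\eps$ we use $T_n(t,0)=T_n(t,t^*)T_n(t^*,0)$, which gives
\[
G_n(t,0)=e^{ik(t-t^*)}\big(T_{n,21}(t,t^*)\,F_n(t^*,0)+T_{n,22}(t,t^*)\,G_n(t^*,0)\big).
\]
By \eqref{eq:Initial} and Proposition \ref{prop:Monotonicity}(2), $|F_n(t^*,0)|\to1$ and $G_n(t^*,0)\to0$. Hence $|e^{ik\tau}S_{21}|=\lim|G_n(t,0)|$. On the diagonal this is at most $e^{C/|\zeta|}$ by \eqref{eq:FGBound}. This proves \eqref{eq:EightRays}.

By the Phragm\'en--Lindel\"of principle in eight sectors of angle $\pi/4$, the order of $f$ is at most $1/2$. The upper diagonals divide the plane into sectors of angles $\pi/2$ and $3\pi/2$. Since $1/2<2/3$, a second application shows that $f$ is bounded. As $f$ decays on those diagonals, $f\equiv0$.

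\emph{Step 3: conclusion.} By \eqref{eq:LimitData}, $q_n(t)$ is quiet. Apply Proposition \ref{prop:Monotonicity}(1) once with $s_n=0$ and once with $s_n=t^*$. It follows that $\lim\mu[q_n(t)]$ vanishes on $X_\eps$ and on $X_{-\eps}$. Since $S_{11}S_{22}=1$, the limit of $a[q_n(t)]$ has no zeros. Hence $\mu[q_n(t)]\to0$ by Lemma \ref{lem:Limits}(2). But $\|\partial_xq_n(t)\|_2=1$ and $E\to0$, which contradicts Corollary \ref{cor:NonVanishing}.
\end{proof}

\subsection{Growth produces standing solitons}
\begin{proposition}\label{prop:Bubble}
Let $q_n$ be trajectories whose heights tend to infinity. Along a subsequence there are scales $j_n\to\infty$ and times $s_n$ such that, at scale $j_n$, the functions $u_n=q_n(s_n)$ are bounded in $H^1$, are quiet, and satisfy
\[
\mu[u_n]\to2\pi\sum_{l=1}^N\delta_{ir_l},\qquad P[u_n]\to-8\sum_{l=1}^Nr_l,\qquad E[u_n]\to0,
\]
with $N\ge1$ and $r_l>0$.
\end{proposition}
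\begin{proof}
\emph{Step 1: quiet times.} Fix a closed disc $B\subset\Omega_-$. For a trajectory at scale $j<J$, integrate \eqref{eq:Damping} over $B$ and between $t_j$ and $t_{j+1}$. By \eqref{eq:Budget} we find a time $\sigma_j$ in this interval with
\[
\int_B|b(\sigma_j)|^2\,d\xi d\eta\lesssim W_j^{-1}.
\]
So $q(\sigma_j)$ at scale $j$ is quiet along any sequence of trajectories and indices with $W_j\to\infty$. Let $\mu_j$ denote $\mu[q(\sigma_j)]$ at scale $j$.

\emph{Step 2: little is emitted at some scale.} Let $0\le f\in C_c(X_{-\eps})$, $\delta>0$ and $W,j_0\ge1$. We claim that every trajectory of sufficiently large height has an index $j>j_0$ with
\begin{equation}\label{eq:NoEmission}
W_j\ge W\qquad\text{and}\qquad\int f\,d\mu_j<\delta .
\end{equation}

For every $K$ there is $\omega(K)\ge W$ such that, for every trajectory in its original variables,
\begin{equation}\label{eq:Permanence}
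W_j\ge\omega(K),\quad j<l\le\min(j+K,J)\ \Longrightarrow\ \int f(2^{-j}z)\,d\mu[q(t_l)]\ge\int f\,d\mu_j-\frac\delta2 .
\end{equation}
Otherwise there would be counterexamples with $W_j\to\infty$. At scale $j$, the functions $q(\sigma_j)$ are then quiet, $\eps(\sigma_j-t_l)\le0$, and $\|g\|_2^2\lesssim2^K$ between these times. This contradicts Proposition \ref{prop:Monotonicity}(1) on $X_{-\eps}$.

Let $C_f=\sup_z\sum_jf(2^{-j}z)<\infty$, and choose an integer $p>2mC_f/\delta$. Define, by downward recursion,
\[
K_p=1,\qquad K_{i-1}=K_i+L(\omega(K_i))\quad(i=p,\dots,1).
\]
Suppose that $J\ge j_0+K_0$. By Proposition \ref{prop:NoSelfSimilar}, we can choose successively
\[
j_i\in\big(j_{i-1},\,j_{i-1}+L(\omega(K_i))\big]\quad\text{with}\quad W_{j_i}>\omega(K_i)\qquad(i=1,\dots,p).
\]
Then $l=j_p+1$ satisfies $l\le J$ and $l-j_i\le K_i$. If \eqref{eq:NoEmission} failed for all of $j_1,\dots,j_p$, then \eqref{eq:Permanence} would give
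\[
\frac{p\delta}2\le\sum_{i=1}^p\int f(2^{-j_i}z)\,d\mu[q(t_l)]\le C_fm .
\]
This contradicts the choice of $p$ and proves the claim.

\emph{Step 3: the limit.} In \eqref{eq:NoEmission} let $W,j_0\to\infty$, $\delta\to0$ and $f\uparrow1_{X_{-\eps}}$. We obtain a subsequence, scales $j_n\to\infty$ and times $s_n=\sigma_{j_n}$ such that $u_n=q_n(s_n)$ at scale $j_n$ is quiet, with $\|u_n'\|_2\le2$ and $\mu[u_n]\to0$ on $X_{-\eps}$. By \eqref{eq:Initial} and Proposition \ref{prop:Monotonicity}(1), also $\mu[u_n]\to0$ on $X_\eps$. Lemma \ref{lem:Limits}(2) now gives all assertions except $N\ge1$.

Suppose that $N=0$. Then $P[u_n]\to0$, and by \eqref{eq:Flux} the $L^2$-norm of $g_n$ between $0$ and $s_n$ tends to zero. The time $t=t_{j_n}$ lies in this interval, so $P[q_n(t)]\to0$. Moreover, $q_n(t)$ is quiet, by \eqref{eq:Initial} and \eqref{eq:Damping} in $\Omega_{-\eps}$. Comparing $t$ with the times $0$ and $s_n$ by Proposition \ref{prop:Monotonicity}(1), we see that $\lim\mu[q_n(t)]$ vanishes on $X_+\cup X_-$. Since the momentum tends to zero, Lemma \ref{lem:Limits}(2) gives $\mu[q_n(t)]\to0$. This contradicts Corollary \ref{cor:NonVanishing}.
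\end{proof}

\subsection{The a priori estimate}
\begin{proof}[Proof of Theorem \ref{thm:Main}]
We first show that regular solutions satisfy, for $t$ of either sign,
\begin{equation}\label{eq:OneSided}
\|\partial_xq(t)\|_2\lesssim\|\partial_xq(0)\|_2+\max(-P[q(t)],0).
\end{equation}
If this fails, we rescale a sequence of counterexamples so that the right side equals $1$. We obtain trajectories whose heights tend to infinity. At both endpoints $P\ge-C$. Since $P$ is monotone, the same holds at all times in between. But Proposition \ref{prop:Bubble} provides times at which $2^{-j_n}P$ has a negative limit. This contradiction proves \eqref{eq:OneSided}.

Let $t_1\le t_2$. Use \eqref{eq:OneSided} with initial time $t_1$. Since $-P[q(t_2)]\le-P[q(t_1)]\lesssim\|\partial_xq(t_1)\|_2$, we get $\|\partial_xq(t_2)\|_2\lesssim\|\partial_xq(t_1)\|_2$. With \eqref{eq:Flux} this gives the upper bound in \eqref{eq:Main}. For the lower bound, use \eqref{eq:OneSided} with initial time $t_2$, together with
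\[
-P[q(t_1)]\le C\|\partial_xq(t_2)\|_2+\int_{t_1}^{t_2}|g|^2dt .
\]
By approximation, \eqref{eq:Main} holds for all solutions. Global well-posedness for $t\ge0$ follows from Proposition \ref{prop:Local}.

Finally, let $\tau_n\to+\infty$. Choose regular solutions $q_n$ with $q_n-q\to0$ in $C([0,\tau_n];H^1)$. Since $P[q(t)]$ is monotone and bounded, $\int_{\tau_n/2}^{\tau_n}|g_n|^2\to0$. By \eqref{eq:Damping} in $\Omega_-$, the sequence $q_n(\tau_n)$ is quiet. Lemma \ref{lem:Quiet} shows that $q(\tau_n)\to0$ uniformly on bounded sets.
\end{proof}

\subsection{The blow-up profile}
\begin{proof}[Proof of Theorem \ref{thm:BlowUp}]
By \eqref{eq:Main} we have $\rho(t_1)\gtrsim\rho(t_2)$ for $t_1\le t_2$. Hence $\rho(t)\to\infty$ as $t\to T_-$. After rescaling, $\rho(0)\le1/2$. Take $\tau_n\to T_-$ and regular solutions $q_n$ with $q_n-q\to0$ in $C([\tau_n,0];H^1)$. These are trajectories with $\eps=-$ whose heights tend to infinity.

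If (2) failed, they would satisfy $W_j\le4^j(t_j-T_-)\lesssim1$ for all $j$, uniformly in $n$. This contradicts Proposition \ref{prop:NoSelfSimilar}.

For (1), take $s_n$ and $u_n$ from Proposition \ref{prop:Bubble}. Since $P[u_n]$ has a nonzero limit, $\|u_n'\|_2\gtrsim1$. So in the original variables $s_n\to T_-$, and we may assume that $2^{-j_n}\rho(s_n)$ has a positive limit. As \eqref{eq:Standing} is compatible with scaling, it suffices to decompose $u_n$.

As long as the remainder does not tend to zero in $L^\infty$, we can extract a further nonzero weak limit of translates of $u_n$, at positions diverging from the previous ones. By Proposition \ref{prop:Profiles}, each limit is a standing multisoliton. Their masses are at least $2\pi$ and have sum at most $M[q]$, so the process stops. We obtain
\[
u_n=\sum_{l=1}^L\phi^l(\cdot-x_n^l)+e_n,\qquad\|e_n\|_\infty\to0,
\]
with $e_n$ bounded in $H^1$. Since $u_n$ vanishes on $\R_-$ and is quiet, Lemma \ref{lem:Quiet} gives $x_n^l\to+\infty$.

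We have $e_n\to0$ in $L^6$, and all translates of $e_n$ tend to zero weakly in $H^1$. Therefore
\[
E[u_n]=\sum_{l=1}^LE[\phi^l]+\|e_n'\|_2^2+o(1).
\]
By \eqref{eq:Standing}, $a(iy;\phi^l)$ is real, so $E[\phi^l]=0$ by Lemma \ref{lem:Expansion}. Hence $\|e_n'\|_2\to0$, and in particular $L\ge1$.
\end{proof}

\begin{remark}
The last step also identifies the standing multisolitons with $N=1$. They have $M=2\pi$ and $E=0$. So $v=e^{\frac{3i}4\int_0^x|\phi|^2}\phi$ attains equality in the sharp inequality $\|v\|_6^6\le\frac4{\pi^2}\|v\|_2^4\|v'\|_2^2$ (see \cite{We}). Thus $v$ has constant phase and $|v|^2=8r\operatorname{sech}(4r(x-x_0))$.
\end{remark}

\end{document}
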